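# An elementary proof of the Parisi formula for the product-state energy of quantum $p$-spin Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya proved that the maximal product-state energy of the quantum $p$-spin Hamiltonian converges, for every $p\ge2$, to the minimum of a Parisi functional. His proof starts from the Parisi formula for vector spin glasses. We give a short proof that quotes no theorem about spin glasses. It rests on one estimate: after adding a $k$-level Gaussian field whose strength does not depend on the system size, the variances of the $k$ associated overlaps sum, on average, to at most $6$. This estimate gives both the upper and the lower bound.

## 1. The theorem

Fix $p\ge2$. Let $\tau_i^1,\tau_i^2,\tau_i^3$ be the Pauli matrices acting on the $i$-th of $n\ge p$ qubits. With independent standard Gaussians $\alpha[\mathbf i,\mathbf a]$, set
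$$
H_n=\binom np^{-1/2}\sum_{i_1<\dots<i_p}\ \sum_{\mathbf a\in\{1,2,3\}^p}\alpha[\mathbf i,\mathbf a]\,\tau^{a_1}_{i_1}\cdots\tau^{a_p}_{i_p},
\qquad
E_n^\star=\frac1{\sqrt n}\max_{\phi}\langle\phi|H_n|\phi\rangle ,
$$
where the maximum is over product states.

Put $\xi(t)=t^p$ and $\theta(t)=t\xi'(t)-\xi(t)=(p-1)t^p$. Let $B$ be a standard Brownian motion in $\mathbb R^3$, and let $Z_t=\int_0^t\sqrt{\xi''}\,dB$. Let $\mathcal U$ be the set of nonnegative, nondecreasing, right-continuous, integrable functions on $[0,1)$. For $\gamma\in\mathcal U$ define
$$
\Psi(\gamma)=\sup_u\ \mathbb E\left[\Big|Z_1+\int_0^1\xi''\gamma\,u\,dt\Big|-\frac12\int_0^1\xi''\gamma\,|u|^2dt\right],
\qquad
\mathcal P(\gamma)=\Psi(\gamma)-\frac12\int_0^1t\,\xi''\gamma\,dt .
$$
The supremum is over *controls* $u$: processes in the closed unit ball of $\mathbb R^3$ that are progressively measurable for the filtration of $B$. Since $|u|\le1$ and $\xi''\le p^2$,
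$$
|\mathcal P(\gamma)-\mathcal P(\tilde\gamma)|\le2p^2\|\gamma-\tilde\gamma\|_{L^1}.\tag{1}
$$

**Theorem** ([B, Theorem 1]). *For every $p\ge2$, $E_n^\star-\mathbb EE_n^\star\to0$ in probability, and*
$$
\lim_{n\to\infty}\mathbb EE_n^\star=\inf_{\gamma\in\mathcal U}\mathcal P(\gamma).
$$
*The infimum is attained.*

### Previous results

Anschuetz, Gamarnik and Kiani [AGK] proved that the limit exists for even $p$ and found its large-$p$ asymptotics. For Ising spins, the Parisi formula is due to Guerra [G], Talagrand [T] and Panchenko [P3], and its zero-temperature form to Auffinger and Chen [AC].

The only earlier proof of the theorem that I know is Bhattacharya's [B]. It imports the vector-spin Parisi formula of Chen and Mourrat [CM]. That formula rests on the Ghirlanda–Guerra identities, ultrametricity [P2], synchronization and, to cover odd $p$, Mourrat's Hamilton–Jacobi bound [M1]. The proof in [B] then reduces matrix paths to scalar ones using [C1, C2], adapts the differentiability theorem of [P1], and follows [AC] to zero temperature.

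### What is new

The proof below uses none of these results. It needs no probability cascades, limiting Gibbs measures or matrix order parameters. Its inputs are textbook facts: Gaussian integration by parts and concentration, basic martingale and Itô calculus, and Helly's selection theorem.

The main new step is the explicit, dimension-free overlap bound of Lemma 3, with its two-step proof. It replaces ultrametricity in the lower bound, and it makes Guerra's upper bound work for odd $p$. The passage to zero temperature is a uniform estimate, and the existence of a minimizer follows separately from Brownian scaling.

### Sources of the ideas

The nested free energy and the upper-bound interpolation are Guerra's [G]. The lower bound follows the cavity scheme of Aizenman, Sims and Starr [ASS]. Obtaining concentration by averaging over a parameter goes back to [GG], and hierarchical external fields are central in [M1]. Step 1 of Lemma 3 is an analogue of the covariance bound in stochastic localization [E].

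Three recent works are close in spirit.

- OpenAI [O] treats diluted models using an equally spaced auxiliary hierarchy and concentration on average over branching depths.
- Engler and Ko [EK] show that enrichment by a uniform cascade synchronizes the limiting overlaps.
- Aronow and Lopatto [AL] prove quantitative Parisi formulas for the zero-field Sherrington–Kirkpatrick model. They use the martingale of conditional spin means, optimality conditions and gauge symmetry.

Everything needed from these methods is proved here.

## 2. Nested free energies

Fix $\beta>1$ and an integer $k\ge2$, and put
$$
\delta=\beta/k,\qquad m_j=j\delta\quad(1\le j\le k).
$$
We will let $n\to\infty$, then $k\to\infty$, then $\beta\to\infty$. Constants in $O(\cdot)$ depend only on $p,\beta,k$.

Let $\sigma$ have the uniform probability law $d\sigma$ on $(\mathbb S^2)^n\subset\mathbb R^{3n}$. Let $g_1,\dots,g_k$ be independent standard Gaussian vectors, independent of $\sigma$, of sufficiently large finite dimensions. The coordinates of $g_j$ are said to have *level* $j$. For $0\le j<k$, let $\mathcal F_j$ be generated by $g_1,\dots,g_j$. Let $\mathcal F_k$ be generated by $\omega=(g_1,\dots,g_k,\sigma)$.

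A *field* is a random variable $U=\sum_jg_j\cdot a_j(\sigma)$, where the $a_j$ are bounded vector-valued functions. Its *covariances* are
$$
C_l^U(\sigma,\sigma')=\sum_{j\le l}a_j(\sigma)\cdot a_j(\sigma'),\qquad1\le l\le k .
$$
Fields are *disjoint* if they use disjoint sets of Gaussian coordinates. Each newly introduced field uses fresh coordinates unless we say otherwise. Define
$$
U_k=U,\qquad U_{j-1}=\frac1{m_j}\log\mathbb E\big[e^{m_jU_j}\mid\mathcal F_{j-1}\big],\qquad T(U)=U_0 .
$$
If $U$ and $V$ are disjoint and depend on disjoint sets of spins, each expectation factorizes, so $T(U+V)=T(U)+T(V)$. We call this *additivity*.

**The tilted law.** Put
$$
W_l=\prod_{j>l}e^{m_j(U_j-U_{j-1})}=\exp\Big(\delta\sum_{j=0}^{k-1}\big(U-U_{j\vee l}\big)\Big),\tag{2}
$$
where $j\vee l=\max(j,l)$. The $j$-th factor of the product has conditional mean one given $\mathcal F_{j-1}$. So $W_0$ is the density of a probability law, the *tilt by $U$*. Write $\langle\cdot\rangle$ and $\operatorname{Var}$ for its mean and variance, and $\langle\cdot\rangle_l$ and $\operatorname{Var}_l$ for their conditional versions given $\mathcal F_l$. Thus $\langle A\rangle_l=\mathbb E[W_lA\mid\mathcal F_l]$, an explicit integral defined at every point.

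To form a *pair branching at level $l$*, sample the variables generating $\mathcal F_l$ from the tilted law. Then complete them twice, conditionally independently, to $\omega$ and $\omega'$. Each of $\omega,\omega'$ has the tilted law. The pair has density $W_0(\omega)W_l(\omega')$ relative to the same construction with $U=0$. We denote its two spin configurations by $\sigma$ and $\sigma^l$.

**Derivatives.** Each $U_l$ is Lipschitz in the Gaussian coordinates. All integrands below therefore grow at most exponentially, which justifies differentiating under expectations and integrating by parts.

Let $V$ be any field, or a bounded function of $\sigma$. Use dots for derivatives of $(U+tV)_j$ at $t=0$. The recursion gives
$$
\dot U_{j-1}=\langle\dot U_j\rangle_{j-1},\qquad
\ddot U_{j-1}=\langle\ddot U_j\rangle_{j-1}+m_j\operatorname{Var}_{j-1}\dot U_j .
$$
Iterating, and using $m_j\ge\delta$ and the orthogonality of martingale increments,
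$$
\dot U_l=\langle V\rangle_l,\qquad\ddot U_l\ge\delta\operatorname{Var}_lV.\tag{3}
$$
In particular, $(U+tV)_l$ is convex in $t$.

Let $g$ be a coordinate of level $j$, with coefficient $a(\sigma)$ in $U$. Shifting $g$ by $t$ adds $ta$ to $U$. So for $l\ge j$ the derivatives of $U_l$ in $g$ are given by (3) with $V=a$, and for $l<j$ they vanish. By (2), $\partial_g\log W_{j-1}=\beta a-\delta\sum_{l=j}^{k-1}\langle a\rangle_l$. Gaussian integration by parts now gives, for bounded $b(\sigma)$,
$$
\langle g\,b\rangle_{j-1}=\Big\langle\beta ab-\delta\sum_{l=j}^{k-1}\langle a\rangle_l\langle b\rangle_l\Big\rangle_{j-1}.\tag{4}
$$

**Lemma 1 (interpolation).** *Let $U,V^0,V^1$ be disjoint fields, and put $\Delta_l=C_l^{V^1}-C_l^{V^0}$. For $0<t<1$, under the tilt by $U+\sqrt t\,V^1+\sqrt{1-t}\,V^0$,*
$$
\frac d{dt}T\big(U+\sqrt t\,V^1+\sqrt{1-t}\,V^0\big)
=\frac\beta2\langle\Delta_k(\sigma,\sigma)\rangle-\frac\delta2\sum_{l=1}^{k-1}\langle\Delta_l(\sigma,\sigma^l)\rangle.\tag{5}
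$$
*In particular, $|T(U+V^1)-T(U+V^0)|\le\beta\max_l\|\Delta_l\|_\infty$.*

*Proof.* By (3), the derivative is $\frac12\langle V^1/\sqrt t-V^0/\sqrt{1-t}\rangle$. Apply (4) to each Gaussian coordinate, use $\langle\langle b\rangle_l^2\rangle=\langle b(\sigma)b(\sigma^l)\rangle$, and sum. ∎

The next lemma shows that a small error stays small when a field of bounded variance is added. Its constant does not depend on $k$ or $n$.

**Lemma 2 (stability).** *Let $U,V$ be disjoint fields with $C_k^V(\sigma,\sigma)\le\kappa$ for all $\sigma$. Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be the tilts by $U$ and by $U+V$. For every bounded $f$ and every $l$,*
$$
\big\langle|f(\sigma,\sigma^l)|\big\rangle'\le e^{16\kappa\beta^2}\big\langle f(\sigma,\sigma^l)^2\big\rangle^{1/2}.
$$

*Proof.* Let $D_l$ be the weight (2) for $U+V$ divided by the weight for $U$. Convexity gives $(U+V)_j\ge U_j+\langle V\rangle_j$. By (2) and Jensen's inequality,
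$$
D_l^4\le\exp\Big(\frac1{2k}\sum_{j=0}^{k-1}\big(8\beta V-8\beta\langle V\rangle_{j\vee l}\big)\Big)
\le\frac1{2k}\sum_{j=0}^{k-1}\Big(e^{8\beta V}+\langle e^{-8\beta V}\rangle_{j\vee l}\Big).
$$
Under the tilt by $U$, the Gaussian coordinates of $V$ are still standard and independent of $\sigma$. Hence $\langle D_l^4\rangle\le e^{32\kappa\beta^2}$. The relative density of the two laws of the pair is $D_0(\omega)D_l(\omega')$. Apply Hölder's inequality with exponents $2,4,4$. ∎

## 3. The overlap bound

Let $v=\sigma/\sqrt n$, a unit vector. Under any tilt, define
$$
M_l=\langle v\rangle_l,\qquad R_l=\frac{\sigma\cdot\sigma^l}n .
$$
Then $(M_l)$ is a martingale with $M_k=v$, and $\langle R_l\rangle=\langle|M_l|^2\rangle$. Therefore
$$
0\le\langle R_0\rangle\le\langle R_1\rangle\le\dots\le\langle R_k\rangle=1.\tag{6}
$$

Put $L=4k/\delta$. For $\lambda\in[L,2L]^k$ define the field
$$
G_n=\sum_{j=1}^k\lambda_j\,z_j\cdot v,
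$$
where $z_j$ is a block of $3n$ Gaussian coordinates of level $j$. Its covariances are $O(1)$. Let $\mathbb E_\lambda$ denote the uniform average over $\lambda$.

**Lemma 3.** *Let $U^0$ be any field that is disjoint from $G_n$ and does not depend on $\lambda$. Under the tilt by $U=U^0+G_n$,*
$$
\mathbb E_\lambda\sum_{l=0}^{k-1}\operatorname{Var}R_l\le6 .
$$

*Proof.* Put $\eta=(\delta L)^{-2}=1/(16k^2)$, and for $1\le j\le k$ let
$$
d_j=\langle|M_j-M_{j-1}|^2\rangle_{j-1}=\langle|M_j|^2\rangle_{j-1}-|M_{j-1}|^2 .
$$
Then $0\le d_j\le1$, and $\sum_j\langle d_j\rangle\le1$ by telescoping. We bound $\operatorname{Var}R_{j-1}$ in terms of $\langle d_j\rangle$.

*Step 1: $R_{j-1}$ is close to $|M_{j-1}|^2$.* We claim that for every unit vector $w\in\mathbb R^{3n}$,
$$
\langle\operatorname{Var}_j(w\cdot v)\rangle_{j-1}\le\eta.\tag{7}
$$
For $j=k$ the left side is zero. For $j<k$, the tilted density $\rho$ of $g_j$ given $\mathcal F_{j-1}$ is proportional to $\exp(m_jU_j-|g_j|^2/2)$. Let $\partial$ be the derivative in $z_j$ in the direction $w$. By (3),
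$$
\frac{\partial^2\rho}\rho\ \ge\ \partial^2\log\rho\ =\ m_j\,\partial^2U_j-1\ \ge\ \delta^2L^2\operatorname{Var}_j(w\cdot v)-1 .
$$
Integrating against $\rho$ proves (7), because $\int\partial^2\rho=0$.

By (7) and the law of total variance,
$$
\operatorname{Var}_{j-1}(w\cdot v)\le\eta+d_j\qquad\text{for all }|w|\le1.
$$
For the unit vectors $v,v'$ of a pair branching at level $j-1$,
$$
R_{j-1}=(v-M_{j-1})\cdot v'+M_{j-1}\cdot(v'-M_{j-1})+|M_{j-1}|^2 .
$$
The three terms are uncorrelated. Applying the last bound conditionally, with $w=v'$ and with $w=M_{j-1}$, gives
$$
\operatorname{Var}R_{j-1}\le2\eta+2\langle d_j\rangle+\operatorname{Var}\big(|M_{j-1}|^2\big).\tag{8}
$$

*Step 2: $|M_{j-1}|^2$ is nearly constant.* Let $S_j=\sum_{l=j}^k\langle|M_l|^2\rangle_{j-1}$ and $S_{k+1}=0$. Summing (4) over the coordinates of $z_j$, and using $|M_k|=1$,
$$
\langle z_j\cdot v\rangle_{j-1}=\lambda_j\delta\,(k+1-S_j)\in[0,2L\beta].\tag{9}
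$$
By (3) and (9), the first derivative of $T(U)$ in $\lambda_j$ lies in $[0,2L\beta]$, and the second is at least $\delta\operatorname{Var}(z_j\cdot v)$. Integrating the second derivative over $\lambda_j\in[L,2L]$ gives $\mathbb E_\lambda\operatorname{Var}(z_j\cdot v)\le2\beta/\delta=2k$. Taking a conditional expectation does not increase variance, so (9) yields
$$
\mathbb E_\lambda\operatorname{Var}S_j\le2k\eta.\tag{10}
$$
Finally, $|M_{j-1}|^2=S_j-\langle S_{j+1}\rangle_{j-1}-d_j$, and $\operatorname{Var}d_j\le\langle d_j\rangle$. Hence
$$
\operatorname{Var}\big(|M_{j-1}|^2\big)\le3\big(\operatorname{Var}S_j+\operatorname{Var}S_{j+1}+\langle d_j\rangle\big).\tag{11}
$$

Combining (8), (10) and (11) gives $\mathbb E_\lambda\operatorname{Var}R_{j-1}\le14k\eta+5\,\mathbb E_\lambda\langle d_j\rangle$. The sum over $j$ is at most $14k^2\eta+5<6$. ∎

## 4. Both sides of the formula as nested free energies

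We first compare a maximum with a free energy by the spherical-cap argument that [B] uses for universality. Let $f$ be a linear combination of products of $d$ coordinates belonging to $d$ distinct spins. Then
$$
(1-\beta^{-2})^d\max f-\frac{2n\log\beta}\beta\ \le\ \frac1\beta\log\int e^{\beta f}d\sigma\ \le\ \max f.\tag{12}
$$
The upper bound is clear. For the lower bound, recall that a coordinate of a uniform point of $\mathbb S^2$ is uniform on $[-1,1]$. So the cap of measure $\beta^{-2}$ centered at $s$ has barycenter $(1-\beta^{-2})s$. On the product of such caps around a maximizer, $f$ has mean $(1-\beta^{-2})^d\max f$. Restrict the integral to this product and apply Jensen's inequality.

Put $\varepsilon_\beta=(3p+2\log\beta)/\beta$ and $e_n=\mathbb EE_n^\star$.

### The ground state

The Bloch vectors $(\langle\phi|\tau^a|\phi\rangle)_{a=1,2,3}$ of pure one-qubit states range exactly over $\mathbb S^2$. Hence $nE_n^\star=\max_\sigma X_n(\sigma)$, where
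$$
X_n(\sigma)=\sqrt n\binom np^{-1/2}\sum_{i_1<\dots<i_p}\sum_{\mathbf a}\alpha[\mathbf i,\mathbf a]\,\sigma_{i_1}^{a_1}\cdots\sigma_{i_p}^{a_p}.
$$
Each $X_n(\sigma)$ has variance $n$, so the maximum is $\sqrt n$-Lipschitz in $\alpha$. Gaussian concentration gives
$$
\mathbb E\exp\big(tn(E_n^\star-e_n)\big)\le e^{nt^2/2}\qquad(t\in\mathbb R).\tag{13}
$$
This proves the first assertion of the theorem.

Let $Y_n(\sigma)=n^{(1-p)/2}J\cdot\sigma^{\otimes p}$, where $J$ is a standard Gaussian vector in $(\mathbb R^{3n})^{\otimes p}$. Its covariance is $n\xi(R)$, where $R=\sigma\cdot\sigma'/n$. Regard $X_n$ and $Y_n$ as fields by giving all their Gaussian coordinates level $1$, and define
$$
A_n=\mathbb E_\lambda T(Y_n+G_n).
$$

**Lemma 4.** *We have*
$$
(1-\beta^{-2})^pe_n-\varepsilon_\beta-O(1/n)\ \le\ A_n/n\ \le\ e_n+\delta/2+O(1/n).
$$

*Proof.* The covariances of $X_n$ and $Y_n$ are both $n$ times an average of $\prod_{r=1}^p\sigma_{i_r}\cdot\sigma'_{i_r}$. For $X_n$ the average is over tuples of distinct indices, and for $Y_n$ it is over all tuples. At most a fraction $\binom p2/n$ of tuples have a repeated index, so the covariances differ by at most $p^2$. Lemma 1 gives $A_n=T(X_n)+O(1)$.

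By definition, $T(X_n)=\delta^{-1}\log\mathbb Ee^{\delta F}$ with $F=\beta^{-1}\log\int e^{\beta X_n}d\sigma$. The upper bound follows from $F\le nE_n^\star$ and (13). The lower bound follows from $T(X_n)\ge\mathbb EF$ and (12). ∎

### The Parisi functional

For a sequence $q$ with $0=q_0\le q_1\le\dots\le q_k=1$, let $\gamma_q\in\mathcal U$ equal $m_j$ on $[q_{j-1},q_j)$. Define
$$
h=\sum_{j=1}^k\sqrt{\xi'(q_j)-\xi'(q_{j-1})}\;\zeta_j,\qquad
y=\sum_{j=1}^k\sqrt{\theta(q_j)-\theta(q_{j-1})}\;\zeta'_j,
$$
where $\zeta_j\in\mathbb R^3$ and $\zeta_j'\in\mathbb R$ are fresh Gaussian coordinates of level $j$. For a single spin $s\in\mathbb S^2$, the field $h\cdot s$ has covariances $\xi'(q_l)\,s\cdot s'$. The field $y$ has covariances $\theta(q_l)$.

**Lemma 5.** *For every such $q$,*
$$
\mathcal P(\gamma_q)-\varepsilon_\beta\ \le\ T(h\cdot s)-T(y)\ \le\ \mathcal P(\gamma_q).
$$

*Proof.* Write $\gamma=\gamma_q$. Since $\theta'(t)=t\xi''(t)$,
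$$
T(y)=\frac12\sum_jm_j\big(\theta(q_j)-\theta(q_{j-1})\big)=\frac12\int_0^1t\,\xi''\gamma\,dt .
$$
It remains to compare $T(h\cdot s)$ with $\Psi(\gamma)$. We use the usual verification argument, as in [AC]. Set $\Phi(1,x)=\beta^{-1}\log\int e^{\beta x\cdot s}ds$ and, going backwards,
$$
\Phi(t,x)=\frac1{m_j}\log\mathbb E\exp\big(m_j\Phi(q_j,x+Z_{q_j}-Z_t)\big),\qquad q_{j-1}\le t<q_j .
$$
Then $\Phi(0,0)=T(h\cdot s)$. Differentiating the recursion shows that $|\nabla\Phi|\le1$ and that $\nabla^2\Phi$ is bounded. On each interval $e^{m_j\Phi}$ solves a backward heat equation, so
$$
\partial_t\Phi+\tfrac12\xi''\big(\operatorname{tr}\nabla^2\Phi+\gamma|\nabla\Phi|^2\big)=0 .
$$
For a control $u$, let $Z_t^u=Z_t+\int_0^t\xi''\gamma u\,dr$. Itô's formula gives
$$
\mathbb E\Big[\Phi(1,Z_1^u)-\frac12\int_0^1\xi''\gamma|u|^2dt\Big]
=\Phi(0,0)-\frac12\,\mathbb E\int_0^1\xi''\gamma\,\big|u_t-\nabla\Phi(t,Z_t^u)\big|^2dt .
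$$
The feedback rule $u_t=\nabla\Phi(t,Z_t^u)$ defines a control, because the resulting stochastic differential equation has bounded drift that is Lipschitz in space. So the supremum of the left side over $u$ is $\Phi(0,0)$.

For every control, $\mathbb E|Z_1^u|\le\sqrt{3p}+p\beta\le3p\beta$. By (12) with $n=d=1$,
$$
0\le\mathbb E|Z_1^u|-\mathbb E\Phi(1,Z_1^u)\le\varepsilon_\beta .
$$
Hence $0\le\Psi(\gamma)-\Phi(0,0)\le\varepsilon_\beta$. ∎

## 5. The limit

### Upper bound

Fix $q$, and let $(h_i,y_i)_{i\le n}$ be disjoint copies of $(h,y)$. Apply Lemma 1 with
$$
U=G_n,\qquad V^1=Y_n+\sum_iy_i,\qquad V^0=\sum_ih_i\cdot\sigma_i .
$$
Then $\Delta_l=nf_l(R)$, where
$$
f_l(x)=\xi(x)-\xi(q_l)-\xi'(q_l)(x-q_l).
$$
The first term of (5) vanishes because $q_k=1$. Since $\xi$ is convex on $[0,1]$, (6) gives $f_l(\langle R_l\rangle)\ge0$. Since $|f_l''|\le p^2$ on $[-1,1]$, Taylor's formula at $\langle R_l\rangle$ gives
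$$
\langle f_l(R_l)\rangle\ge-\tfrac12p^2\operatorname{Var}R_l,
$$
whatever the parity of $p$. By Lemma 3, the $\lambda$-average of the derivative (5) is at most $2p^2\delta n$ for every $t$.

By additivity and Lemma 1, the endpoints of the interpolation are
$$
T(U+V^1)=T(Y_n+G_n)+nT(y),\qquad T(U+V^0)=nT(h\cdot s)+O(1).
$$
Integrating in $t$ and using Lemma 5, we get $A_n/n\le\mathcal P(\gamma_q)+2p^2\delta+O(1/n)$. By Lemma 4,
$$
(1-\beta^{-2})^p\limsup_ne_n\le\mathcal P(\gamma_q)+2p^2\delta+\varepsilon_\beta .
$$
Given $\gamma\in\mathcal U$, choose $q$ so that $\gamma_q=\min\{\beta,\ \delta\lfloor\gamma/\delta\rfloor+\delta\}$. As $k\to\infty$ and then $\beta\to\infty$, this function tends to $\gamma$ in $L^1$. By (1), $\limsup_ne_n\le\mathcal P(\gamma)$. Thus
$$
\limsup_ne_n\le\inf_{\mathcal U}\mathcal P .
$$

### Lower bound

We bound $A_{n+1}-A_n$ from below. Fix $n$ and $\lambda$, and write configurations of $n+1$ spins as $(\sigma,s)$. The overlaps $R$ and $R_l$ still refer to the first $n$ spins. The full overlap is
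$$
R^+=R+\frac{s\cdot s'-R}{n+1}.
$$

Split $Y_{n+1}=Y'+Y''$, where $Y'$ collects the monomials that do not involve $s$. These two fields are disjoint, and $Y'$ has covariance $cn\xi(R)$ with $c=(n/(n+1))^{p-1}$. Let $Y^\circ$ be a fresh copy of $\sqrt{1-c}\,Y_n$, so that $Y'+Y^\circ$ has the covariances of $Y_n$.

Put $U=Y'+G_n$. Under the tilt by $U$, define
$$
q_0=0,\qquad q_l=\langle R_l\rangle\quad(1\le l\le k),\qquad\mathcal V=\sum_{l=1}^{k-1}\operatorname{Var}R_l .
$$
By (6), $0=q_0\le\dots\le q_k=1$. Since $U$ does not involve $s$, Lemma 3 gives $\mathbb E_\lambda\mathcal V\le6$.

Build $h$ and $y$ from this $q$, and interpolate between
$$
V^1=Y''+y\qquad\text{and}\qquad V^0=Y^\circ+h\cdot s .
$$
At every configuration both fields have variance $n(1-c)+p\le2p$. In particular, the first term of (5) vanishes. Taylor's formula gives
$$
\begin{aligned}
\Delta_l&=(n+1)\xi(R^+)-n\xi(R)+\theta(q_l)-\xi'(q_l)\,s\cdot s'\\
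&=\big(\xi'(R)-\xi'(q_l)\big)\,s\cdot s'-\big(\theta(R)-\theta(q_l)\big)+O(1/n),
\end{aligned}
$$
so $|\Delta_l|\le2p^2|R-q_l|+O(1/n)$.

Apply Lemma 2 with $V=\sqrt t\,V^1+\sqrt{1-t}\,V^0$ and $\kappa=2p$. It bounds the mean of $|R_l-q_l|$ at every time $t$ by $e^{32p\beta^2}(\operatorname{Var}R_l)^{1/2}$, where the variance is under the tilt by $U$. Put $K_\beta=p^2\beta e^{32p\beta^2}$. By (5), Cauchy–Schwarz and $\delta=\beta/k$,
$$
|T(U+V^1)-T(U+V^0)|\le K_\beta\sqrt{\mathcal V/k}+O(1/n).\tag{14}
$$

The covariances of $G_n$ and $G_{n+1}$ differ by $O(1/n)$. So, by additivity and Lemma 1,
$$
\begin{aligned}
T(U+V^1)&=T(Y_{n+1}+G_{n+1})+T(y)+O(1/n),\\
T(U+V^0)&=T(Y_n+G_n)+T(h\cdot s).
\end{aligned}
$$
By Lemma 5, $T(h\cdot s)-T(y)\ge\inf_{\mathcal U}\mathcal P-\varepsilon_\beta$ for every $\lambda$. Inserting these relations in (14) and averaging over $\lambda$,
$$
A_{n+1}-A_n\ge\inf_{\mathcal U}\mathcal P-\varepsilon_\beta-K_\beta\sqrt{6/k}-O(1/n).
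$$
Sum over $n$ and use Lemma 4:
$$
\liminf_ne_n\ge\inf_{\mathcal U}\mathcal P-\varepsilon_\beta-K_\beta\sqrt{6/k}-\frac\beta{2k}.
$$
Let $k\to\infty$ and then $\beta\to\infty$. Together with the upper bound, this proves $e_n\to\inf_{\mathcal U}\mathcal P$.

## 6. The infimum is attained

We write $\mathcal P$ in a martingale form, in the spirit of [M2]. Let $N$ range over random unit vectors in $\mathbb R^3$ that are measurable functions of $(B_t)_{t\le1}$. Put
$$
N_t=\mathbb E[N\mid(B_r)_{r\le t}],\qquad r_N(t)=\mathbb E|N_t|^2-t .
$$
Then $|r_N|\le1$, and $r_N(t)\to0$ as $t\uparrow1$ by martingale convergence. In the definition of $\Psi$, write the expected norm as
$$
\sup_N\ \mathbb E\Big[N\cdot Z_1+\int_0^1\xi''\gamma\,N_t\cdot u_t\,dt\Big]
$$
and exchange the two suprema. For fixed $N$ the best control is $u_t=N_t$. Therefore
$$
\mathcal P(\gamma)=\sup_N\Big\{\mathbb E[N\cdot Z_1]+\frac12\int_0^1\xi''\gamma\,r_N\,dt\Big\}.\tag{15}
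$$

**A scaling inequality.** For $0<a<1$, put $c=a^{(p-1)/2}$ and $\gamma^a(t)=c\,\gamma(at)$. Given $N$, let $N^a$ be the same function of the Brownian motion $(a^{-1/2}B_{at})_{t\le1}$. Brownian scaling gives
$$
\mathbb E[N^a\cdot Z_1]=\mathbb E[N^a\cdot Z_a]=c\,\mathbb E[N\cdot Z_1],\qquad r_{N^a}(at)=r_N(t)+(1-a)t .
$$
Also $r_{N^a}(t)=1-t\ge0$ for $t\ge a$. Use $N^a$ in (15), drop the integral over $[a,1]$, change variables, and take the supremum over $N$. This gives
$$
\mathcal P(\gamma)\ge c\,\mathcal P(\gamma^a)+\frac{c(1-a)}2\int_0^1t\,\xi''\gamma^a\,dt.\tag{16}
$$

**A bounded minimizing sequence.** For $b\in\mathbb N$, the set $\{\gamma\in\mathcal U:\gamma\le b\}$ is compact in $L^1$ by Helly's theorem. By (1), $\mathcal P$ has a minimizer $\gamma_b$ on this set, and $\mathcal P(\gamma_b)\to\inf_{\mathcal U}\mathcal P$ as $b\to\infty$.

Since $\gamma_b^a\le b$, we have $\mathcal P(\gamma_b^a)\ge\mathcal P(\gamma_b)$. Insert this in (16), divide by $1-a$, and let $a\uparrow1$. Because $(1-c)/(1-a)\to(p-1)/2$ and $t\xi''=(p-1)\xi'$, we obtain
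$$
\int_0^1\xi'\gamma_b\,dt\le\mathcal P(\gamma_b)\le\mathcal P(0).\tag{17}
$$

**Passing to the limit.** By (17) and monotonicity, $\gamma_b(t)\le\mathcal P(0)/(1-t^p)$. By Helly's theorem, a subsequence converges almost everywhere to a nondecreasing right-continuous function $\gamma_*$. By Fatou's lemma, $\int_0^1\xi'\gamma_*\,dt\le\mathcal P(0)$, so $\gamma_*\in\mathcal U$.

Fix $N$. Along this subsequence,
$$
\int_0^1\xi''\gamma_b\,r_N\,dt\longrightarrow\int_0^1\xi''\gamma_*\,r_N\,dt .
$$
Indeed, for $\frac12\le a<1$, bounded convergence applies on $[0,a]$. On $[a,1]$ we have $\xi''\le2p\,\xi'$, so each tail is at most $2p\,\mathcal P(0)\sup_{[a,1]}|r_N|$ in absolute value. This tends to $0$ as $a\uparrow1$.

Thus, for every $N$, the expression in braces in (15) at $\gamma_*$ is at most $\lim_b\mathcal P(\gamma_b)=\inf_{\mathcal U}\mathcal P$. Taking the supremum over $N$ gives $\mathcal P(\gamma_*)=\inf_{\mathcal U}\mathcal P$. This completes the proof of the theorem. ∎
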